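\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\fb}{\overline{f}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Analytic mixing transformations with exactly three loosely Bernoulli cartesian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which cartesian powers of Fayad's real-analytic mixing flows on $\T^3$ are loosely Bernoulli: the first three are, and the others are not. The same holds for the analogous flows on higher dimensional tori, which include flows with countable Lebesgue spectrum. Thus the loose-Bernoullicity of the cartesian square is compatible with analyticity and with Lebesgue spectrum, and it does not pass to all powers.
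\end{abstract}

\section{Introduction}

Two ergodic measure preserving transformations are \textit{Kakutani equivalent} \cite{Kak} when they have isomorphic first return maps. In zero entropy the simplest equivalence class is that of the irrational rotations. Its elements were called \textit{standard} by Katok \cite{Ka75} and \textit{loosely Bernoulli} (LB) by Feldman \cite{Fe}. This class is closed under factors and ergodic compact extensions \cite{ORW}, but not under cartesian products, because a change of time in one factor destroys its synchronization with the other. For a weak mixing zero-entropy transformation $T$, the integers $k$ for which $T^{\times k}=T\times\dots\times T$ is LB form an initial segment. Its length tells how many independent orbits can be resynchronized at once.

In this work we compute this length for a classical family of analytic systems. Fix $D\ge2$ and $\omega\in(0,1)^D$ with $(1,\omega)$ rationally independent. Assume that there are positive integers $q_1,q_2,\dots$ with
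\begin{equation}\label{eq:q}
q_{n+1}\ge e^{3q_n},
\end{equation}
such that for each $1\le r\le D$ the numbers $q_r,q_{r+D},q_{r+2D},\dots$ are consecutive denominators of the continued fraction of $\omega_r$. Let $r(n)\in\{1,\dots,D\}$ be the residue of $n$ modulo $D$, and let $\Phi$ be the special flow over the translation of $\T^D$ by $\omega$ with roof
\[ \varphi(x)=1+\sum_{n\ge1}e^{-q_n}\cos(2\pi q_nx_{r(n)}). \]
It is a real-analytic reparametrization of a minimal linear flow on $\T^{D+1}$. For $D=2$ these are the flows that Fayad \cite{Fa} proved to be mixing.

\begin{thm}\label{thm:main}
The time one map $T$ of $\Phi$ is weak mixing, has zero entropy, and
\[ T^{\times k}\text{ is loosely Bernoulli}\iff k\le3. \]
For $D\ge6$, $T$ has countable Lebesgue spectrum.
\end{thm}

We know of no earlier weak mixing zero-entropy transformation with LB square which is real-analytic, or has Lebesgue spectrum, or is known to have a power that is not LB.

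\subsection{Periodic approximations}

The earlier zero-entropy examples with LB square come from periodic approximations. The first one is due to Katok, who used two towers of heights $h$ and $h+1$ (see \cite{Ka03}). Gerber \cite{Ge} gave a mixing example, and Gerber and Kunde \cite{GK} a smooth one. Trujillo \cite{Tr}, whose paper is our starting point, obtained $C^\infty$ mixing examples on $\T^3$. He replaced infinitely many harmonics of Fayad's roof by polynomials with nearly flat parts, over which the flow has almost periodic towers of coprime heights.

Theorem \ref{thm:main} shows that the unmodified flows already have this property. Adding to $\varphi$ a trigonometric polynomial of zero average, while keeping it positive, does not change the isomorphism class of $\Phi$. So we also obtain the dense family of roofs of \cite{Tr}, now with analytic roofs. Our proof uses no towers. It uses the shearing that is responsible for mixing.

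\subsection{Cartesian products}

In the other direction, Ratner proved that the horocycle flow is LB \cite{Ra78} while its square is not \cite{Ra79}. Non-LB products of two LB systems also occur among rank one transformations \cite{ORW,KR} and Kochergin flows \cite{KW}. In all these cases two factors suffice. Our negative result follows the general plan of \cite{Ra79,KW,KR}, where a matching is examined one scale at a time, but the obstruction appears only with four factors.

Here is an informal explanation of the threshold. While one harmonic of the roof is almost constant, each of $k$ given points moves at its own speed, so their relative positions follow a line in a torus of dimension $k-1$. Two $k$-tuples can be matched when their lines are parallel and are run at comparable speeds. As the harmonic turns, the direction of the line sweeps out a plane in $\R^{k-1}$. If $k=3$ this plane is the whole space, and a small delay makes two nearby directions exactly parallel. If $k=4$ the plane is an invariant that every matching must respect.

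\subsection{Plan of the work}

Section \ref{sec:prel} contains the notation and the basic estimates on $\Phi$. In Section \ref{sec:three} we prove that $T^{\times3}$ is LB, and in Section \ref{sec:four} that $T^{\times4}$ is not. Since factors of LB transformations are LB, this settles all $k$. The Appendix contains a rigidity statement for lines in the three-torus, which rests on a theorem of Ax, and the spectral estimate.

\section{Preliminaries}\label{sec:prel}

We write $\|\cdot\|$ for the distance to the nearest integer. The letter $C$ denotes constants that depend only on the flow and may change from line to line.

\subsection{Loose-Bernoullicity}

Let $S$ be an ergodic zero-entropy automorphism of $(X,\mu)$ and let $\Pa$ be a finite partition. A \textit{matching} of $p,p'\in X$ of length $L$ is the graph $\Ma\subset\{0,\dots,L-1\}^2$ of a strictly increasing partial map, such that $S^tp$ and $S^{t'}p'$ lie in the same atom of $\Pa$ for all $(t,t')\in\Ma$. Put
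\[ \fb_L(p,p')=1-\max_\Ma|\Ma|/L. \]
This is a pseudometric. The process $(S,\Pa)$ is LB if for each $\epsilon>0$ and all large $L$ some $\fb_L$-ball of radius $\epsilon$ has measure greater than $1-\epsilon$. The map $S$ is LB if this holds for every $\Pa$, and it suffices to check it along a refining sequence of partitions that generates \cite{ORW}. We use the following criterion of Janvresse and de la Rue \cite{JR}.

\begin{prop}\label{prop:JR}
If $\inf_L\fb_L(p,p')=0$ for $\mu\times\mu$-almost every $(p,p')$, then $(S,\Pa)$ is LB.
\end{prop}

We also need a quantitative form of Kronecker's theorem.

\begin{lem}\label{lem:dense}
Let $k\le3$, $y\in\R^k$, $0<\kappa<1$, and let $\xi>0$ be small. If $\|\langle l,y\rangle\|\ge\kappa$ for all $l\in\Z^k$ with $0<|l|_\infty\le\xi^{-4}$, then the points $ry$, for integers $0\le r\le\xi^{-16}/\kappa$, are $\xi$-dense in $\T^k$.
\end{lem}

\begin{proof}
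By the Erd\H{o}s--Tur\'an--Koksma inequality \cite{DT}, their discrepancy is at most $C(\xi^4+\xi^{-12}\xi^{16})<\xi^3$.
\end{proof}

\subsection{Special flows}

Vectors $\omega$ satisfying (\ref{eq:q}) are obtained by choosing the partial quotients one after another. Rational independence is then automatic. Indeed, for large $N$ an integer relation would hold exactly for the convergents with denominators $q_{N-D+1},\dots,q_N$, and comparing successive values of $N$ shows that its coefficients vanish.

Let $M=\T^{D+1}$ and $v=(\omega,1)$. Let $m_n\in\Z^{D+1}$ have $r(n)$-th coordinate $\pm q_n$ and no other nonzero coordinate except possibly the last, and satisfy
\[ \langle m_n,v\rangle=\|q_n\omega_{r(n)}\|=:1/P_n. \]
Then $m_n$ is primitive, $|m_n|\le2q_n$ and $q_{n+D}<P_n<2q_{n+D}$. Any $D+1$ consecutive vectors $m_n$ are linearly independent. Define the $n$-th \textit{phase} $\theta_n:M\to\R/2\pi\Z$ and the function $\rho$ by
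\[ \theta_n(p)=2\pi\langle m_n,p\rangle-\frac{\pi}{P_n},\qquad \rho=1+\sum_na_n\cos\theta_n,\qquad a_n=\frac{e^{-q_n}\,\pi/P_n}{\sin(\pi/P_n)}. \]
The function $\rho$ is analytic, $\frac12<\rho<\frac32$, and $\int_0^1\rho((x,0)+sv)\,ds=\varphi(x)$. So we identify $\Phi$ with the flow of the vector field $v/\rho$ on $M$, with invariant measure $\mu=\rho\,dp$. Its entropy is zero by Abramov's formula \cite{Ab}. From (\ref{eq:q}),
\begin{equation}\label{eq:sep}
e^{-q_n}\le a_n\le2e^{-q_n},\qquad a_{n+1}\le a_n^2,\qquad \frac{P_n}{a_{n+1}P_{n+1}}\le e^{-q_{n+D}}.
\end{equation}

Under Lebesgue measure, any $D+1$ consecutive phases are independent and uniformly distributed. We will use this together with the fact that the cosine of a uniform angle falls in a given interval of length $\ell$ with probability at most $C\sqrt\ell$.

\begin{prop}\label{prop:spec}
The flow $\Phi$ is weak mixing. If $D\ge6$ it has countable Lebesgue spectrum.
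\end{prop}

Both properties pass to $T=\Phi^1$. Countable Lebesgue spectrum was obtained for similar flows on $\T^5$ by Abdedou, Fayad and Kessi \cite{AFK}. In the Appendix we give a short proof, with a worse dimension, for the flows considered here.

\subsection{Motion of the phases}

We have $\Phi^{\tm(p,s)}p=p+sv$, where
\begin{equation}\label{eq:time}
\tm(p,s)=s+\sum_h\frac{a_hP_h}{2\pi}\Big(\sin\Big(\theta_h(p)+\frac{2\pi s}{P_h}\Big)-\sin\theta_h(p)\Big).
\end{equation}
We call $s$ the \textit{base time}. Note that $\frac12<\partial_s\tm<\frac32$. The $h$-th term of the sum, and its derivative with respect to $\theta_h(p)$, are bounded by $a_h\min(|s|,P_h)$. Hence
\begin{equation}\label{eq:lip}
|\tm(p,s)-\tm(p',s)|\le2\pi\sum_ha_h\min(|s|,P_h)\,\|\langle m_h,p-p'\rangle\|.
\end{equation}

\begin{lem}\label{lem:phase}
Let $W_n=P_n/(2\pi a_{n+1})$. For $p\in M$, $u\in\R$ and $t=uW_n$,
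\[ \theta_n(\Phi^tp)=\theta_n(p)+\frac{2\pi t}{P_n}-u\cos\theta_{n+1}(p)+O\big((1+u^2)a_n\big). \]
In particular $\theta_n(\Phi^tp)=\theta_n(p)+2\pi t/P_n+O(a_n)$ for $|t|\le2P_n$.
\end{lem}

\begin{proof}
Let $t=\tm(p,s)$, so that $|s|\le2|t|$. By (\ref{eq:sep}), the terms $h\le n$ of (\ref{eq:time}) sum to $O(a_nP_n)$. The term $h=n+1$ equals $a_{n+1}s\cos\theta_{n+1}(p)+O(a_{n+1}s^2/P_{n+1})$, and the remaining terms sum to $O(a_{n+2}|s|)$. Therefore
\[ s=t-a_{n+1}t\cos\theta_{n+1}(p)+O\big(a_nP_n+a_{n+1}^2|t|+a_{n+1}t^2/P_{n+1}\big). \]
Multiply by $2\pi/P_n$ and use (\ref{eq:sep}).
\end{proof}

\section{Loose-Bernoullicity of the cube}\label{sec:three}

In this section points are triples $p=(p_1,p_2,p_3)\in M^3$. We write $T$, $\Phi$ and $\mu$ for the third powers, and $\theta_n(p)$ for the triple of phases. We fix a partition $\Pa$ of $M^3$ into congruent cubes. For large $n$ let
\[ Q=q_{n-1},\qquad b=n-D-1. \]
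A quantity is \textit{negligible} if it is $O(Q^{-A})$ for every $A$ as $n\to\infty$. By (\ref{eq:sep}), the numbers $a_{n-1}$, $a_n/a_{n-1}$, and $W_j/P_{j+1}$ for $j\ge b$, are negligible.

\subsection{Main Proposition}

We first show that it is enough to match a single phase, with a precision that is polynomial in $Q$.

\begin{prop}\label{prop:descent}
There is $A>0$ with the following property. For all large $n$ there are an integer $1\le L\le P_{n-1}$ and a function $F\ge0$ on $M^3$, with $\int F\,d\mu\to0$ as $n\to\infty$, such that
\[ \max_i\|\langle m_{n-1},p_i-p_i'\rangle\|\le Q^{-A}\quad\Longrightarrow\quad\fb_L(p,p')\le F(p). \]
\end{prop}

\begin{proof}
By the Hermite normal form, $\Z^{D+1}$ has a basis $e_b,\dots,e_{n-1}$ such that
\[ m_j=\sum_{l\ge j}g_{jl}e_l,\qquad g_{jj}\ge1,\quad 0\le g_{jl}\le g_{jj}\qquad(b\le j\le n-1). \]
The product of the $g_{jj}$ is $|\det(m_b,\dots,m_{n-1})|\le Q^C$. Thus the $g_{jl}$, the entries of the basis matrix and the entries of its inverse are at most $Q^C$ in absolute value. Since $m_{n-1}$ is primitive, $e_{n-1}=m_{n-1}$. Put $Z_j=1/\langle e_j,v\rangle$. Descending induction on $j$ gives $Z_j=(1+o(1))g_{jj}P_j$.

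Say that $p,p'$ are $(j,\epsilon)$\textit{-close} if $\|\langle e_l,p_i-p_i'\rangle\|\le\epsilon$ for $j\le l\le n-1$ and $i=1,2,3$. We prove by induction on $j=b,\dots,n-1$ that there are an exponent $A$ independent of $n$, a length $L_j\le P_j$, and $F_j\ge0$ with $\int F_j\,d\mu\to0$, such that
\[ \fb_{L_j}(p,p')\le F_j(p)\quad\text{whenever $p,p'$ are $(j,Q^{-A})$-close.} \]
The case $j=n-1$ is the Proposition.

If $j=b$ and $A$ is large, closeness implies $\dist(p,p')\le1/Q$. Take $L_b=1$, and let $F_b$ be the indicator of the $1/Q$-neighbourhood of the boundary of $\Pa$.

Assume the statement for some $j\le n-2$, with exponent $A$. Let $\xi=Q^{-A-C_0}$, where $C_0$ is a large constant. We will choose $B$ large in terms of $A$, and then $A'$ large in terms of $A$ and $B$. Set $L_{j+1}=\lfloor Q^BW_j\rfloor\le P_{j+1}$. During times $O(Q^BW_j)$, the coordinates $\langle e_l,\cdot\rangle$ and the phases $\theta_l$ with $l>j$ move by negligible amounts.

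\medskip
\noindent\textbf{Claim 1.} There is $G\subset M^3$ with $\mu(G)\to1$ and the following property. If $p\in G$ and $p,p'$ are $(j+1,Q^{-A'})$-close, then $p$ and $T^rp'$ are $(j,\xi)$-close for some integer $0\le r\le Q^{B-1}W_j$.

\medskip
\noindent\textbf{Claim 2.} If $p,p''$ are $(j,\xi)$-close and $(j+1,2Q^{-A'})$-close, then $T^tp$ and $T^tp''$ are $(j,Q^{-A})$-close for $0\le t\le L_{j+1}$.

\medskip
Apply Claim 2 with $p''=T^rp'$. Cut $[0,L_{j+1})$ into blocks of length $L_j$, and match each block of the orbit of $p$ with the block of the orbit of $p'$ delayed by $r$. At most $r+L_j$ times are left over. Hence the statement holds for $j+1$, with exponent $A'$ and
\[ F_{j+1}=1_{G^c}+\frac{Q^{B-1}W_j+L_j}{L_{j+1}}+\frac{L_j}{L_{j+1}}\sum_{0\le i<\lfloor L_{j+1}/L_j\rfloor}F_j\circ T^{iL_j}. \]
It remains to prove the two claims.
\end{proof}

\begin{proof}[Proof of Claim 1]
Write $Z=Z_j$. Choose $\sigma_i\in[0,Z)$ so that $z_i=p_i'+\sigma_iv$ satisfies $\langle e_j,z_i-p_i\rangle\in\Z$, and let $t_i=\tm(p_i',\sigma_i)$. Put
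\[ \beta_i=\sum_{j<h<n}a_h\cos\theta_h(p_i). \]
We estimate (\ref{eq:time}) at $z_i$, for $s\in Z\Z$ with $|s|\le CQ^BW_j$.
\begin{itemize}
\item Suppose $h=j$, or $h<j=b$. Then $m_h$ is an integer combination of the $e_l$, $l\ge j$, with coefficients at most $Q^C$. So $\|s/P_h\|$ is negligible, uniformly in $h$, and these terms sum to a negligible multiple of $P_j$.
\item If $j>b$, the terms $h<j$ sum to $O(P_{j-1})$, a negligible multiple of $P_j$.
\item The terms $j<h<n$ sum to $s\beta_i+O(Q^{B+C-A'}P_j)$.
\item The terms $h\ge n$ sum to $O(a_n|s|)$, a negligible multiple of $P_j$ because $j+1\le n-1$.
\end{itemize}
For $A'$ large we obtain, for integers $\ell$ with $|\ell Z|\le CQ^BW_j$,
\[ \tm(p_i',\sigma_i+\ell Z)=t_i+\ell Z(1+\beta_i)+O(\xi^2Z). \]
Let $y_i=1/(Z(1+\beta_i))$. If $0\le r\le Q^{B-1}W_j$ and $\|(r-t_i)y_i\|\le\xi^2$ for all $i$, then at time $r$ the base time of $p_i'$ is within $O(\xi^2Z)$ of $\sigma_i+Z\Z$. So $p$ and $T^rp'$ are $(j,\xi)$-close.

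The vector $y$ depends only on $p$. Let $G$ be the set where
\[ \|\langle l,y\rangle\|\ge\kappa:=\xi^{80}a_{j+1}/Z\qquad\text{for }0<|l|_\infty\le\xi^{-8}. \]
For $p\in G$, Lemma \ref{lem:dense} with $\xi^2$ in place of $\xi$ provides a suitable $r\le\xi^{-112}Z/a_{j+1}$. This is at most $Q^{B-1}W_j$ if $B$ is large.

To estimate $\mu(G^c)$, fix $l$ and an index $i$ with $l_i\ne0$. Condition on all the phases entering $y$ except $\theta_{j+1}(p_i)$. Then $\langle l,y\rangle$ is a monotone function of $\cos\theta_{j+1}(p_i)$, with derivative comparable to $|l_i|a_{j+1}/Z$. So the condition fails on at most $C\xi^{-8}$ intervals of length $C\xi^{80}$. Summing over $l$ gives $\mu(G^c)\le C\xi^{-24}\xi^{-8}\xi^{40}\to0$.
\end{proof}

\begin{proof}[Proof of Claim 2]
Only the coordinate $\langle e_j,\cdot\rangle$ needs attention. Let $s,s''$ be the base times of $p_i,p_i''$ at time $t$. Then $|s-s''|\le2|\tm(p_i,s)-\tm(p_i'',s)|$. We apply (\ref{eq:lip}) and distinguish the same four groups of terms as in Claim 1. The first contributes at most $Q^C\xi P_j$, and the third at most $Q^{B+C-A'}P_j$. The second and fourth are negligible multiples of $P_j$. For $A'$ large,
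\[ \|\langle e_j,\Phi^tp_i-\Phi^tp_i''\rangle\|\le\xi+|s-s''|/Z_j\le Q^C\xi. \]
This is at most $Q^{-A}$ if $C_0$ is large.
\end{proof}

\subsection{Making the directions parallel}

The next statement is the only place where it matters that there are at most three factors. It turns closeness of $\theta_n$ with a fixed precision $\lambda$ into closeness of $\theta_{n-1}$ with precision $Q^{-A}$.

\begin{prop}\label{prop:top}
There is $C$ such that, for every small $\lambda>0$,
\[ \liminf_{n\to\infty}\,(\mu\times\mu)\{(p,p')\mid\fb_{\lfloor P_n\rfloor}(p,p')\le C\lambda\}>0. \]
\end{prop}

\begin{proof}
For a triple $\vartheta$ write $\delta\vartheta=(\vartheta_2-\vartheta_1,\vartheta_3-\vartheta_1)$, and let $w(\vartheta)=\delta(\cos\vartheta)\in\R^2$. With $\one=(1,1,1)$,
\[ w(\vartheta+s\one)=\Lambda_\vartheta(\cos s,\sin s), \]
where the matrix $\Lambda_\vartheta$ has columns $\delta(\cos\vartheta)$ and $-\delta(\sin\vartheta)$. It is invertible when the three angles are distinct, since three points of a circle are not collinear.

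Fix such a triple $\vartheta^*$. Consider the pairs $(p,p')$ for which $\vartheta=\theta_n(p)$ and $\vartheta'=\theta_n(p')$ are within $\lambda$ of $\vartheta^*$. They form a set of measure at least $\lambda^6/C$. For such a pair $\Lambda_{\vartheta'}^{-1}\Lambda_\vartheta=I+O(\lambda)$. Polar coordinates therefore give smooth functions $h,\tau$ with
\begin{equation}\label{eq:parallel}
\begin{gathered}
\tau(s)\,w(\vartheta'+h(s)\one)=w(\vartheta+s\one),\\
|h(s)-s|+|h'(s)-1|+|\tau(s)-1|\le C\lambda.
\end{gathered}
\end{equation}

Take $A,L,F$ from Proposition \ref{prop:descent}. Let $\xi=Q^{-A-1}$ and $W=W_{n-1}$, and let $B$ be large in terms of $A$. Cut $[0,\lfloor P_n\rfloor)$ into \textit{windows} of length $V=\lfloor Q^BW\rfloor$, each window into \textit{blocks} of length $V'=\lfloor\xi W\rfloor$, and each block into \textit{pieces} of length $L$, discarding the remainders. These intervals do not depend on $(p,p')$. The ratios $V/P_n$, $V'/V$ and $P_{n-1}/V'$ tend to zero.

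\emph{Windows.} For a window starting at $t_0$, put
\[ s_0=2\pi t_0/P_n,\qquad t_0'=\lfloor P_nh(s_0)/2\pi\rfloor,\qquad\tau=\tau(s_0). \]
Let $x=T^{t_0}p$, $x'=T^{t_0'}p'$ and $w_0=w(\theta_n(x))$. By Lemma \ref{lem:phase} and (\ref{eq:parallel}),
\[ w(\theta_n(x'))=w_0/\tau+O(a_n). \]
Call the window \textit{good} if $|\langle l,w_0\rangle|\ge\xi^{20}$ for $0<|l|_\infty\le\xi^{-4}$. This condition concerns only $x$, and it fails on a set of measure at most $C\xi^2$. For a good window, Lemma \ref{lem:dense} with $y=-w_0/(2\pi\tau W)$ gives $0\le u_0\le Q^{B-1}$ such that
\[ \delta\theta_{n-1}(x')-u_0w_0/\tau=\delta\theta_{n-1}(x)+O(\xi)\pmod{2\pi}. \]
Lemma \ref{lem:phase} at level $n-1$ then yields, for $0\le u\le Q^B$,
\begin{equation}\label{eq:rel}
\delta\theta_{n-1}\big(\Phi^{(u_0+\tau u)W}x'\big)=\delta\theta_{n-1}\big(\Phi^{uW}x\big)+O(\xi).
\end{equation}

\emph{Blocks.} Consider a block of a good window, starting at $t=t_0+uW$. During a time $P_{n-1}+1$ the three phases $\theta_{n-1}$ make a full turn together, up to a negligible error. So there is an integer
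\[ t'\in t_0'+(u_0+\tau u)W+[0,P_{n-1}+1] \]
for which the first coordinates of $\theta_{n-1}(T^tp)$ and $\theta_{n-1}(T^{t'}p')$ differ negligibly. By (\ref{eq:rel}), all three coordinates differ by $O(\xi)$. By Lemma \ref{lem:phase} this remains true during the next $V'\le\xi W$ iterates. Thus Proposition \ref{prop:descent} applies to every piece of the block and to its translate by $t'-t$.

\emph{Order.} In a window, the times $t'$ of consecutive blocks differ by at least $(1-C\lambda)V'$. The times $t_0'$ of consecutive windows differ by at least $(1-C\lambda)V$. Moreover $|t_0'-t_0|\le C\lambda P_n$ and $u_0W=o(V)$. Discard a final proportion $C'\lambda$ of each block and of each window, as well as the windows within $C'\lambda P_n$ of the ends, where $C'$ is a large constant. The translates of the remaining pieces are then disjoint, are in increasing order, and lie in $[0,\lfloor P_n\rfloor)$.

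Concatenating their matchings gives
\[ \fb_{\lfloor P_n\rfloor}(p,p')\le C\lambda+F^*(p). \]
Here $F^*(p)$ is the proportion of windows that are not good, plus the average of $F(T^tp)$ over the starting times $t$ of all the pieces. Since $\int F^*d\mu\to0$, the set $\{F^*>\lambda\}$ has measure tending to zero, and the Proposition follows.
\end{proof}

\begin{proof}[Proof that $T^{\times3}$ is LB]
The function $\liminf_{L\to\infty}\fb_L(p,p')$ is invariant under $T\times T$, so by weak mixing it is almost everywhere constant. By Proposition \ref{prop:top} it is at most $C\lambda$ on a set of positive measure, for every small $\lambda$. Hence it vanishes. Apply Proposition \ref{prop:JR} to the dyadic partitions of $M^3$.
\end{proof}

\section{The fourth cartesian power}\label{sec:four}

Now points belong to $M^4$, and $T$, $\Phi$, $\mu$ denote the fourth powers.

\subsection{The plane of directions}

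For $\vartheta\in\R^4$ let $\bar\vartheta$ be the mean of its coordinates, and put
\[ H\vartheta=\tfrac14(\vartheta_1+\vartheta_2-\vartheta_3-\vartheta_4,\ \vartheta_1-\vartheta_2+\vartheta_3-\vartheta_4,\ \vartheta_1-\vartheta_2-\vartheta_3+\vartheta_4). \]
The kernel of $H$ is the diagonal. The vector $\alpha=H\vartheta$ describes the relative position of four angles, and it is well defined modulo
\[ \Gamma=H(2\pi\Z^4)=\pi\Z^3\cup\big(\tfrac\pi2(1,1,1)+\pi\Z^3\big). \]
Let $w(\vartheta)=H(\cos\vartheta)$, so that $|w|\le2$. Writing $s_j=\sin\alpha_j$ and $c_j=\cos\alpha_j$, a direct computation gives
\begin{equation}\label{eq:XY}
\begin{gathered}
w(\vartheta)=-\sin\bar\vartheta\;X(\alpha)-\cos\bar\vartheta\;Y(\alpha),\\
X=(s_1c_2c_3,\,c_1s_2c_3,\,c_1c_2s_3),\qquad Y=(c_1s_2s_3,\,s_1c_2s_3,\,s_1s_2c_3).
\end{gathered}
\end{equation}

Call $\alpha$ \textit{$c$-regular} if $|\sin2\alpha_j|\ge c$ and $|\sin(\alpha_j\pm\alpha_k)|\ge c$ for all $j\ne k$, and \textit{regular} if this holds for some $c>0$. The first coordinate of $X\times Y$ is $s_1c_1\sin(\alpha_2-\alpha_3)\sin(\alpha_2+\alpha_3)$, and the others are obtained by cyclic permutation. Also $|X|^2+|Y|^2\le1$. So for $c$-regular $\alpha$, both singular values of the matrix $(X,Y)$ lie in $[c^3/2,1]$.

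Let $\Pi(\alpha)$ be the plane spanned by $X$ and $Y$, let $\nu(\alpha)$ be a unit normal to it, and put
\[ d(\alpha,\alpha')=|\nu(\alpha)\times\nu(\alpha')|. \]
Both $\Pi$ and regularity are invariant under $\alpha\mapsto\pm\alpha+\gamma$, $\gamma\in\Gamma$.

The plane depends on only two parameters, so it does not determine $\alpha$. However, its variation along a line determines the line. For $\alpha,\alpha',w,w'\in\R^3$ define
\[ E=|w\times w'|+\min_{\pm,\ |u|,|u'|\le2}\dist\big(\alpha'+u'w'\mp(\alpha+uw),\,\Gamma\big). \]

\begin{prop}\label{prop:rigid}
There are $K_0,K$ such that the following holds for all small $c>0$ and all $\lambda>0$. Suppose that $|w|,|w'|\le2$ and
\[ |\langle l,w\rangle|\ge c,\quad|\langle l,w'\rangle|\ge c\qquad\text{for }l\in\Z^3,\ 0<|l|\le K_0. \]
Suppose that for every $u$ in a subinterval of $[-1,1]$ of length $c$ there is $u'\in[-1,1]$ such that $\alpha+uw$ and $\alpha'+u'w'$ are $c$-regular and $d(\alpha+uw,\alpha'+u'w')\le\lambda$. Then $E\le c^{-K}\lambda$.
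\end{prop}

We defer the proof to the Appendix. There we also recall why the set of $u\in[-1,1]$ for which such a $u'$ exists has at most $K'$ connected components, with $K'$ independent of all the parameters.

\subsection{Propagation of closeness}

Let $\alpha_n(p)=H\theta_n(p)$ and $w_n(p)=w(\theta_n(p))$. Lemma \ref{lem:phase} gives
\begin{equation}\label{eq:line}
\alpha_n(\Phi^{uW_n}p)=\alpha_n(p)-u\,w_{n+1}(p)+O\big((1+u^2)a_n\big)\pmod\Gamma.
\end{equation}
Fix the constants
\[ K_1=3K+9,\qquad A=10K_1+21,\qquad\lambda_n=2^{-An},\qquad S_n=\lfloor2^{(K_1+2)n}W_n\rfloor. \]
The numbers $a_n$ and $S_n/P_{n+1}$ are smaller than any fixed power of $2^{-n}$ when $n$ is large.

Given $n_0$, call $p$ \textit{typical} if for all $n\ge n_0$ the vector $\alpha_n(p)$ is $2^{-n}$-regular and
\begin{equation}\label{eq:dioph}
|\langle l,w_n(p)\rangle|\ge4^{-n}|l|^{-8}\qquad\text{for all }l\in\Z^3\setminus\{0\}.
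\end{equation}
The quantity $4\langle l,w_n\rangle$ is a nontrivial integer combination of the cosines of four independent phases. So (\ref{eq:dioph}) fails on a set of measure at most $C2^{-n}\sum_l|l|^{-4}$. The points that are not typical therefore have measure at most $C2^{-n_0}$.

Fix $p,p'$ and write $p_t=\Phi^tp$ and $p_t'=\Phi^tp'$. Let $\Ma$ be a matching of length $L$, and let $\Ma'$ be the set of $(t,t')\in\Ma$ with $p_t$ and $p'_{t'}$ typical. Put
\[ \mathcal A_n=\{(t,t')\in\Ma'\mid|w_n(p_t)\times w_n(p'_{t'})|\le\lambda_n\}. \]

\begin{prop}\label{prop:prop}
If $n_0$ is large enough, $n\ge n_0$ and $L\ge S_n$, then
\[ |\mathcal A_n\setminus\mathcal A_{n+1}|\le12\cdot2^{-n}L. \]
\end{prop}

\begin{proof}
Write $c=2^{-n}$, $\lambda=\lambda_n=c^A$, $W=W_n$ and $\Lambda=c^{-K_1}\lambda$. We introduce two intermediate subsets of $\Ma'$.
\begin{itemize}
\item $\mathcal B$ consists of the pairs with $d(\alpha_n(p_t),\alpha_n(p'_{t'}))\le c^{-8}\lambda$.
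\item $\mathcal C$ consists of the pairs with $|w_{n+1}(p_t)\times w_{n+1}(p'_{t'})|\le\Lambda$ for which there are a sign and real times $\tilde t,\tilde t'$, within $2W$ of $t,t'$ respectively, such that
\[ \dist\big(\alpha_n(p'_{\tilde t'})\mp\alpha_n(p_{\tilde t}),\,\Gamma\big)\le\Lambda. \]
\end{itemize}
We show that each of $\mathcal A_n\setminus\mathcal B$, $\mathcal B\setminus\mathcal C$ and $\mathcal C\setminus\mathcal A_{n+1}$ has at most $4cL$ elements.

Each time we cut $[0,L)^2$ into square boxes of some side $S\le L$. As $\Ma$ is increasing, it meets at most $4L/S$ boxes. It is therefore enough to prove the following: if a box contains more than $cS$ pairs of the first set, then any pair $(t_0,t_0')\in\Ma'$ in that box belongs to the second set. Below, $\alpha,\alpha'$ are the values of $\alpha_n$ at $p_{t_0},p'_{t_0'}$, and $w,w'$ are the values of $w_{n+1}$ at these points.

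\medskip
\noindent\textbf{Step 1: from $\mathcal A_n$ to $\mathcal B$.} Take $S=\lfloor P_n\rfloor$. By Lemma \ref{lem:phase} and (\ref{eq:XY}), throughout the box $w_n(p_t)$ is within $O(a_n)$ of a vector of $\Pi(\alpha)$ of norm at least $c^3/2$. So every pair of $\mathcal A_n$ in the box satisfies
\[ |\langle\nu(\alpha),w_n(p'_{t'})\rangle|\le Cc^{-3}\lambda. \]
Up to an error $O(a_n)$, this scalar product is a sinusoid in $t'$ of period $P_n$. Its amplitude is at least $\frac12c^3d(\alpha,\alpha')$. Among more than $cS$ integers in one period, there is one at which the modulus of the sinusoid is at least $c/2$ times its amplitude. Hence $d(\alpha,\alpha')\le Cc^{-7}\lambda\le c^{-8}\lambda$.

\medskip
\noindent\textbf{Step 2: from $\mathcal B$ to $\mathcal C$.} Take $S=\lfloor W\rfloor$. Let $U$ be the set of $u\in[-1,1]$ for which there is $u'\in[-1,1]$ such that $\alpha-uw$ and $\alpha'-u'w'$ are $(c/2)$-regular and
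\[ d(\alpha-uw,\alpha'-u'w')\le2c^{-8}\lambda. \]
By (\ref{eq:line}), each pair $(t,t')\in\mathcal B$ in the box gives a point $(t-t_0)/W\in U$. So $U$ contains more than $cS$ points of $W^{-1}\Z$. As $U$ has at most $K'$ components, it contains an interval of length $c^3$.

By (\ref{eq:dioph}) at level $n+1$, we can apply Proposition \ref{prop:rigid} to $-w,-w'$, with $c^3$ and $2c^{-8}\lambda$ in place of $c$ and $\lambda$. We get $E\le2c^{-3K-8}\lambda\le\Lambda/2$. By (\ref{eq:line}) again, $(t_0,t_0')\in\mathcal C$.

\medskip
\noindent\textbf{Step 3: from $\mathcal C$ to $\mathcal A_{n+1}$.} Take $S=S_n$. In the box $w_{n+1}$ varies by $O(S/P_{n+1})$ along each orbit, so $|w\times w'|\le2\Lambda$. There are two pairs of $\mathcal C$ in the box with the same sign whose first coordinates differ by at least $cS/2-1$. Apply (\ref{eq:line}) at their times $\tilde t,\tilde t'$ and subtract. We obtain real numbers $u,u'$ and a vector $\gamma\in\Gamma$ with
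\begin{equation}\label{eq:gamma}
|u'w'-uw-\gamma|\le3\Lambda,\qquad|u|\ge\tfrac13c^{-K_1-1},\qquad|u|,|u'|\le2c^{-K_1-2}.
\end{equation}
In particular $|\gamma|\le9c^{-K_1-2}$. Taking the cross product with $w$ gives
\[ |\gamma\times w|\le10c^{-K_1-2}\Lambda=10c^{8K_1+19}. \]
Suppose that $\gamma\ne0$. Since $\Gamma\subset\frac\pi2\Z^3$, some coordinate of $\gamma\times w$ equals $\frac\pi2\langle l,w\rangle$ with $l\in\Z^3$ and $0<|l|\le|\gamma|$. Then (\ref{eq:dioph}) gives $|\gamma\times w|\ge c^{8K_1+18}/C$, a contradiction for large $n$.

So $\gamma=0$. Taking the cross product of (\ref{eq:gamma}) with $w'$, we conclude that
\[ |w\times w'|\le6\Lambda/|u|\le18c\lambda_n\le\lambda_{n+1}.\qedhere \]
\end{proof}

\begin{proof}[Proof that $T^{\times4}$ is not LB]
Take $n_0$ so large that Proposition \ref{prop:prop} applies, that $12\sum_{n\ge n_0}2^{-n}\le\frac14$, and that the typical points have measure at least $0.99$. Let $\Pa$ be a partition so fine that $|w_{n_0}(x)\times w_{n_0}(x')|\le\lambda_{n_0}$ whenever $x,x'$ lie in the same atom. Then $\mathcal A_{n_0}=\Ma'$ for every matching.

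Let $N$ be large and $L=S_{N-1}$. By Markov's inequality, outside a set of pairs $(p,p')$ of measure $0.08$, the two orbits together have at most $L/4$ non-typical times in $[0,L)$.

The function $w_N$ varies by $O(L/P_N)=o(1)$ along orbit segments of length $L$. So $\mathcal A_N$ can be nonempty only if $|w_N(p)\times w_N(p')|=o(1)$. This event has probability tending to zero. Indeed, $(\theta_N(p),\theta_N(p'))$ has a density bounded independently of $N$, and $w(\vartheta)\times w(\vartheta')$ is a nonzero analytic function.

Consequently, on a set of pairs of measure at least $3/4$, every matching of length $L$ satisfies
\[ |\Ma|\le\frac L4+\sum_{n=n_0}^{N-1}|\mathcal A_n\setminus\mathcal A_{n+1}|\le\frac L2, \]
that is, $\fb_L(p,p')\ge\frac12$. If the process were LB, then for large $L$ we would have $\fb_L\le\frac15$ on a set of pairs of measure at least $0.81$. This is a contradiction, and it completes the proof of Theorem \ref{thm:main}.
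\end{proof}

\noindent\textbf{Remark:} The threshold is the same for the flow. The suspension of the $k$-th power of the time one map is an ergodic circle extension of the $k$-th power of the flow, so one of them is LB if and only if the other is \cite{ORW}.

\section{Appendix}

\subsection{Rigidity of lines}

We use two external tools. The first is the theorem of Ax \cite{Ax}. If $f_1,\dots,f_m$ are holomorphic germs in one variable that are linearly independent over $\mathbb Q$ modulo constants, then $\C(f_1,\dots,f_m,e^{f_1},\dots,e^{f_m})$ has transcendence degree at least $m+1$ over $\C$.

The second is the theory of globally subanalytic sets \cite{DM}, which we call \textit{definable}. They include all the sets given by first order formulas in polynomial inequalities and in sines and cosines of bounded arguments. We need the following facts.
\begin{enumerate}
\item[(a)] A definable set is a finite union of connected analytic manifolds. If a definable subset of $\R^2$ projects onto a set with interior, it contains the graph of an analytic function on an interval.
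\item[(b)] In a definable family of sets, the number of connected components is bounded.
\item[(c)] A definable real function of $c>0$ is bounded by $c^{-K}$ near $0$, for some $K$.
\end{enumerate}
Since $\pi\Z^3\subset\Gamma$, we may assume that $\alpha,\alpha'\in[0,\pi]^3$. Then all our arguments are bounded, and only finitely many elements of $\Gamma$ are involved. The constant $K'$ of Section \ref{sec:four} comes from (b).

\begin{lem}\label{lem:fibres}
Let $\alpha,\alpha'$ be regular. If $\Pi(\alpha')=\Pi(\alpha)$, then $(\tan\alpha_j')_j$ is proportional to $(\tan\alpha_j)_j$ or to $(\cot\alpha_j)_j$. The kernel of the differential of $\Pi$ at $\alpha$ is spanned by
\[ \Sigma(\alpha)=(\sin2\alpha_1,\sin2\alpha_2,\sin2\alpha_3). \]
\end{lem}

\begin{proof}
The plane $\Pi(\alpha)$ is spanned by $x=(\tan\alpha_j)_j$ and $x^{-1}=(1/x_j)_j$. The coordinates of its normal $\nu$ are nonzero. If $y$ and $y^{-1}$ lie in this plane, then the projective point $[y]$ lies on the line $\langle\nu,y\rangle=0$ and on the nonsingular conic
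\[ \nu_1y_2y_3+\nu_2y_1y_3+\nu_3y_1y_2=0. \]
These curves meet exactly in the two distinct points $[x]$ and $[x^{-1}]$, which proves the first assertion. The intersection is transversal, so locally $[x]$ is an analytic function of $\nu$. Hence the differentials of $\Pi$ and of $\alpha\mapsto[x]$ have the same kernel. Finally, the derivative of $\log|\tan\alpha_j|$ is $2/\sin2\alpha_j$.
\end{proof}

Call a pair of points of $\R^3$ \textit{trivial} if their sum or their difference belongs to $\Gamma$.

\begin{lem}\label{lem:exact}
Suppose that the coordinates of $w$ are rationally independent, and likewise those of $w'$. Let $h$ be analytic on an interval on which $\alpha+uw$ and $\alpha'+h(u)w'$ are regular and have the same plane. Then these two points form a trivial pair for every $u$.
\end{lem}

\begin{proof}
Adding $\frac\pi2(1,1,1)$ to $\alpha'$ if necessary, Lemma \ref{lem:fibres} gives a nonvanishing analytic function $\sigma$ with
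\begin{equation}\label{eq:tan}
\tan(\alpha_j'+h(u)w_j')=\sigma(u)\tan(\alpha_j+uw_j),\qquad j=1,2,3.
\end{equation}
Suppose that $h$ is not affine. Then the six functions $2i(\alpha_j+uw_j)$ and $2i(\alpha_j'+hw_j')$ are linearly independent over $\mathbb Q$ modulo constants. But these functions and their exponentials lie in the field generated by $u$, $h$, $\sigma$ and the three functions $\tan(\alpha_j+uw_j)$. This field has transcendence degree at most six, which contradicts the theorem of Ax.

So $h$ is affine, and (\ref{eq:tan}) is an identity between meromorphic functions on $\C$. The function $h$ is not constant, since the three tangents on the right do not have the same zeros.

Let $I_j$ and $I_j'$ be the sets of zeros and poles of the tangents on the right and on the left of (\ref{eq:tan}). They are arithmetic progressions. The steps of the $I_j$ are pairwise incommensurable, and so are those of the $I_j'$. Two progressions with incommensurable steps share at most one point.

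For $k\ne j$, equation (\ref{eq:tan}) implies $I_j\subset I_j'\cup I_k\cup I_k'$. So the step of $I_j$ is commensurable with that of $I_j'$ or with that of $I_k'$. As there are two choices of $k$, it is commensurable with that of $I_j'$.

It follows that the set of zeros and poles of $\sigma$ is periodic. It is also contained in the finite set $(I_1\cup I_1')\cap(I_2\cup I_2')$, so it is empty. Thus the two tangents in (\ref{eq:tan}) have the same zeros and the same poles, and $\alpha_j'+hw_j'=\pm(\alpha_j+uw_j)$ modulo $\pi$. The sign equals $\sigma$, so it does not depend on $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Call $u'\in[-1,1]$ a \textit{partner} of $u\in[-1,1]$ if $\alpha+uw$ and $\alpha'+u'w'$ are regular and have the same plane. Call $(w,w')$ \textit{exceptional} if, for some $\alpha,\alpha'$, the set of $u$ having a partner that gives a nontrivial pair has interior.

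The exceptional set is definable. By (a) and Lemma \ref{lem:exact}, it is covered by the hyperplanes $\langle l,w\rangle=0$ and $\langle l,w'\rangle=0$, for $l\in\Z^3\setminus\{0\}$. A connected analytic manifold covered by countably many hyperplanes lies in one of them, by Baire's theorem. So finitely many $l$ suffice. Choose $K_0\ge2$ larger than their norms.

For fixed $c$, consider the supremum of $E/\lambda$ over all the data satisfying the hypotheses of the Proposition, together with $0$. We show that it is finite. It is a definable function of $c$, so (c) will then finish the proof.

Suppose instead that a sequence of data, indexed by $m$, has $\lambda_m/E_m\to0$. Since $E_m$ is bounded, $\lambda_m\to0$. Pass to a subsequence along which $\alpha_m,\alpha_m',w_m,w_m'$ converge to $\alpha,\alpha',w,w'$, and the intervals of length $c$ converge. We may also assume that, for each rational $u$ in the interior of the limit interval, the numbers $u_m'$ provided by the hypothesis converge. Their limit $u'$ is a partner of $u$.

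The pair $(w,w')$ is not exceptional. By (a), all but finitely many $u$ therefore have only partners that give trivial pairs. Hence infinitely many of our rational $u$ satisfy $\alpha'+u'w'=\pm(\alpha+uw)+\gamma$ with the same sign and the same $\gamma\in\Gamma$. From now on we consider only these $u$. By the symmetries of the problem we may assume that the sign is $+$ and that $\gamma=0$. The two limit lines then coincide.

For large $m$, the line $\alpha_m'+\R w_m'$ can be parametrized as
\[ \hat u\longmapsto\alpha_m+\hat uw_m+\eta_m+\hat u\eta_m',\qquad\eta_m,\eta_m'\perp w_m. \]
Put $r_m=|\eta_m|+|\eta_m'|$. Then $r_m\to0$ and $E_m=O(r_m)$, so $\lambda_m=o(r_m)$. Along a subsequence, $(\eta_m,\eta_m')/r_m$ tends to some $(\eta,\eta')\ne(0,0)$ with $\eta,\eta'\perp w$.

Fix one of our $u$ and write $\Sigma=\Sigma(\alpha+uw)$. The difference between the two points $\alpha_m'+u_m'w_m'$ and $\alpha_m+uw_m$ has the form
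\[ \Delta_m=(\hat u_m-u)w_m+\eta_m+\hat u_m\eta_m',\qquad\hat u_m\to u. \]
We have $\dist(\Delta_m,\R w_m)=O(r_m)$. By Lemma \ref{lem:fibres} we also have
\[ \dist(\Delta_m,\R\Sigma)=O(\lambda_m)+o(|\Delta_m|). \]
If $w$ and $\Sigma$ are not parallel, these two estimates give $|\Delta_m|=O(r_m)$, and then $\det(w_m,\Sigma,\Delta_m)=o(r_m)$. Dividing by $r_m$ and passing to the limit,
\[ \det\big(w,\ \Sigma(\alpha+uw),\ \eta+u\eta'\big)=0. \]
This equation is also true when $w$ and $\Sigma$ are parallel. It holds for infinitely many $u\in[-1,1]$, and hence identically.

Since $K_0\ge2$, the numbers $|w_j|$ are distinct and nonzero. So the six functions $\sin2(\alpha_j+uw_j)$ and $u\sin2(\alpha_j+uw_j)$ are linearly independent. It follows that $w\times\eta=w\times\eta'=0$. As $\eta,\eta'\perp w$, we get $\eta=\eta'=0$, a contradiction.
\end{proof}

\subsection{The spectrum}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
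We use the representation of $\Phi$ as a special flow. Let $\varphi_j$, $j\in\Z$, be the Birkhoff sums of $\varphi$, and write $e(t)=e^{2\pi it}$. For $l,l'\in\Z^D$ and $\zeta\in\R$ put
\[ c_j(\zeta;l,l')=\int_{\T^D}e\big(\langle l,x+j\omega\rangle-\langle l',x\rangle\big)\,e^{-i\zeta\varphi_j(x)}\,dx. \]
We claim that, uniformly in $l,l'$ and for $\zeta$ in compact subsets of $\R\setminus\{0\}$,
\begin{equation}\label{eq:decay}
|c_j(\zeta;l,l')|=O\big(|j|^{-2(D-1)/9}\big).
\end{equation}

By symmetry we may take $j>0$ large, say $q_N/2\le j<q_{N+1}/2$. The integral is a product of $D$ one-dimensional integrals. Let $N-D<n<N$. The part of $\varphi_j$ that depends on $x=x_{r(n)}$ has the form $R\cos(2\pi q_nx+\mathrm{const})+g(x)$. Since $j/P_n<\frac12$, condition (\ref{eq:q}) gives
\[ R=e^{-q_n}\frac{\sin(\pi j/P_n)}{\sin(\pi/P_n)}\ge\frac2\pi\,j\,q_N^{-1/3}\ge\frac{j^{2/3}}C. \]
The other harmonics in this variable have amplitude at most $q_ne^{-q_h}$ if $h<n$, and at most $q_he^{-q_h}$ if $h>n$. Hence $\|g\|_{C^3}\le Cq_n$.

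In the variable $q_nx$, each unit interval splits into boundedly many intervals on which the second or the third derivative of the argument of the integrand has modulus at least $|\zeta|R/C$. Van der Corput's lemma \cite[Chapter VIII]{St} bounds this one-dimensional integral by $O(R^{-1/3})$. There are $D-1$ such factors, and (\ref{eq:decay}) follows.

\emph{Weak mixing.} The flow is ergodic. An eigenvalue $\zeta\ne0$ would give a function $f$ of modulus one with $f(x+\omega)=e^{i\zeta\varphi(x)}f(x)$. Then
\[ \int f(x+j\omega)\overline{f(x)}\,e^{-i\zeta\varphi_j(x)}\,dx=1\qquad\text{for all }j. \]
Approximating $f$ by trigonometric polynomials contradicts (\ref{eq:decay}).

\emph{Absolute continuity.} Let $D\ge6$, so that the bound (\ref{eq:decay}) is summable. For a bounded real function $\psi$ supported in $[0,\frac12]$, put $f_l(x,s)=e(\langle l,x\rangle)\psi(s)$. As $l$ and $\psi$ vary, the translates of these functions under $\Phi$ span a dense subspace of $L^2$. With $\Psi(t)=\int\psi(t+s)\psi(s)\,ds$,
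\[ \langle f_l\circ\Phi^t,f_{l'}\rangle=\sum_{j\in\Z}\int e\big(\langle l,x+j\omega\rangle-\langle l',x\rangle\big)\,\Psi(t-\varphi_j(x))\,dx. \]
For each $t$ and $x$, only boundedly many terms are nonzero. Integrate against Schwartz functions of $t$ whose Fourier transforms have compact support in $\R\setminus\{0\}$. This shows that on $\R\setminus\{0\}$ the spectral measure of the pair $(f_l,f_{l'})$ has density
\[ \frac1{2\pi}|\hat\psi(\zeta)|^2\,G_{l,l'}(\zeta),\qquad G_{l,l'}(\zeta)=\sum_jc_j(\zeta;l,l'). \]
So the spectrum is absolutely continuous on the orthogonal complement of the constants.

\emph{Multiplicity.} Take $\psi=1_{[0,1/2]}$ and fix $\zeta\ne0$. The number $G_{l,l}(\zeta)$ is the value at $\langle l,\omega\rangle$ of the function
\[ y\mapsto\sum_je(jy)\,c_j(\zeta;0,0), \]
which is real and continuous and has mean one. Thus $G_{l,l}(\zeta)>\frac12$ for infinitely many $l$. By the Riemann--Lebesgue lemma and (\ref{eq:decay}), $G_{l,l'}(\zeta)\to0$ as $|l-l'|\to\infty$. Therefore the matrix $(G_{l,l'}(\zeta))$ has infinite rank. Up to a nonzero factor, it is the Gram matrix of the vectors $f_l$ in the spectral fibre over almost every $\zeta$. So almost every fibre is infinite dimensional, and the spectrum is countable Lebesgue.
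\end{proof}

\end{document}
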